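\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Conj}[Th]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\codim}{\operatorname{codim}}

\title{GREATEST COMMON DIVISORS FOR LINEAR RECURRENCES WITH POLYNOMIAL COEFFICIENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the greatest common divisor bounds for linear recurrence sequences to holonomic sequences, outside a sparse set of indices. For two coprime holonomic sequences, the part of $\gcd(a_n,b_n)$ that is not shared with the neighbouring terms is at most $\exp(n^{1-\delta})$ for all but $O(N^{1-\delta})$ indices $n\le N$. For non-oscillating recurrences, such as that of the Ap\'ery numbers, a bound of Bugeaud--Corvaja--Zannier type holds with only $O((\log N)^2)$ exceptions. These results use neither the Subspace Theorem nor Vojta's conjecture. Assuming the latter, the method also gives an $abc$ inequality for holonomic sequences.
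\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
The following theorem is due to Levin \cite{Le} for simple recurrences and to Grieve and Wang \cite{GW} in general. Xiao \cite{Xi} derived it again from an inequality for polynomials in almost units. The generalized $\log\gcd$ is recalled in Section \ref{pregcd}.

\begin{Th}[\cite{Le,GW,Xi}]\label{known}
Let $F$ and $G$ be coprime linear recurrence sequences over a number field. Suppose that their roots generate a torsion-free group, and that at each place some root has absolute value at least $1$. Then for every $\epsilon>0$ and all large $n$,
$$\log\gcd(F(n),G(n))\le\epsilon n.$$
\end{Th}

All three proofs write $F(n)$ and $G(n)$ as polynomials in $n$ and in $S$-units. No such expression exists for a general \emph{holonomic} sequence, that is, a solution of a linear recurrence whose coefficients are polynomials in $n$. This class contains the Taylor coefficients of all algebraic functions and $G$-functions, the values of the classical orthogonal polynomials, and the Ap\'ery numbers. Our aim is a G.C.D. theorem for this class.

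Let $k$ be a number field and $K=k(z)$. We identify two sequences that agree for large $n$, and we regard elements of $K$ as sequences by putting $z=n$. Any finitely many holonomic sequences occur among the coordinates of one solution $\bu=(\bu_n)$, $\bu_n\in k^r$, of a system
\begin{equation}\label{system}
\bu_{n+1}=B(n)\bu_n,\qquad B\in \mathrm{GL}_r(K).
\end{equation}

\begin{Def}\label{maindef}
Let $\mathcal R$ be the $K$-algebra generated by the coordinates of all solutions of \eqref{system}. The system is \emph{non-degenerate} if $\mathcal R$ is a domain. It is \emph{non-oscillating} if $k\subset\mathbb R$ and every nonzero element of $\mathcal R$ is eventually positive or eventually negative; it is then non-degenerate.

Let $K[\bu]\subset\mathcal R$ be the algebra generated by the coordinates of one solution $\bu$ of a non-degenerate system. Two sequences $a,b\in K[\bu]$ are \emph{coprime} if every prime ideal of $K[\bu]$ containing both has height at least $2$.
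\end{Def}

Non-degeneracy is only a normalization: every system becomes non-degenerate along the residue classes of a suitable modulus \cite[Corollary 1.16, Proposition 4.1]{PS}. In the situation of Theorem \ref{known} one can take $K[\bu]$ to be a ring of Laurent polynomials, and $F,G$ are then coprime in our sense.

The coprime sequences $n!(2^n-1)$ and $n!(3^n-1)$ have a large common divisor, but it divides the following terms as well. We therefore compare $\gcd(a_n,b_n)$ with the G.C.D. of several consecutive terms. This takes the place of the hypothesis on absolute values in Theorem \ref{known}. Indices with $a_n=b_n=0$ are always counted as exceptions.

\begin{Th}\label{main1}
Let $\bu$ be a solution of a non-degenerate system, let $a,b\in K[\bu]$ be coprime, and let $s\ge1$. There is $\delta>0$ such that
$$\log\gcd(a_n,b_n)\le\log\gcd(a_n,b_n,\ldots,a_{n+s},b_{n+s})+n^{1-\delta}$$
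for all but $O(N^{1-\delta})$ indices $n\le N$. More precisely, for fixed $0<\eta\le1$, the inequality holds with error term $n^{1-\eta\delta}$ for all but $O(N^{\eta(1-\delta)})$ indices in $[N,N+N^\eta]$.
\end{Th}

Even for constant coefficients this is stronger, at the indices it covers, than the bound $\epsilon n$ given by the Subspace Theorem or by Vojta's conjecture. For a bound of the classical strength, the exceptional set can be made far smaller.

\begin{Th}\label{main2}
In Theorem \ref{main1}, suppose that the system is non-oscillating. Then for every $\epsilon>0$,
$$\log\gcd(a_n,b_n)\le\log\gcd(a_n,b_n,\ldots,a_{n+s},b_{n+s})+\epsilon\,(n+h(\bu_n))$$
for all but $O((\log N)^2)$ indices $n\le N$.
\end{Th}

For integer sequences of exponential growth, $h(\bu_n)=O(n)$. Non-oscillation can often be read off from the recurrence. Call a recurrence $\sum_{i=0}^rp_i(n)a_{n+i}=0$ with real polynomial coefficients \emph{positive} if $\deg p_i\le\deg p_r$ for all $i$ and its characteristic polynomial $\sum_i\lim_{n\to\infty}(p_i(n)/p_r(n))X^i$ has simple positive roots. Systems assembled from positive recurrences are non-oscillating (Lemma \ref{asym}).

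\begin{Cor}\label{cor}
Let $a\ne0$ be an integer sequence satisfying a positive recurrence over $\mathbb Q$. Let $t$ be a sequence of positive integers such that $t_{n+1}/t_n$ is a rational function of $n$ with finite limit $\gamma>1$. Suppose that no positive power of $\gamma$ lies in the group generated by the characteristic roots of the recurrence. Then for every $\epsilon>0$,
$$\log\gcd(a_n,t_n-1)\le\epsilon n$$
for all but $O((\log N)^2)$ indices $n\le N$.
\end{Cor}

\begin{Ex}\label{apery}
The Ap\'ery numbers $A_n=\sum_j\binom nj^2\binom{n+j}j^2$ satisfy
$$(n+2)^3A_{n+2}-(2n+3)(17n^2+51n+39)A_{n+1}+(n+1)^3A_n=0,$$
whose characteristic roots are the units $17\pm12\sqrt2$. Hence
$$\gcd(A_n,2^n-1)\le e^{\epsilon n}\qquad\text{and}\qquad\gcd\Big(A_n,\binom{2n}{n}-1\Big)\le e^{\epsilon n}$$
with $O((\log N)^2)$ exceptions up to $N$. The first bound is not a case of a general inequality for $S$-integral points $(A_n,A_{n+1},2^n)$ of $\mathbb A^2\times\mathbb G_m$. Indeed, the points $(i(2^n-1),j,2^n)$ with $1\le i,j\le n$ are Zariski dense and violate it.
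\end{Ex}

Our last result is conditional on Vojta's conjecture, of which proofs have recently been announced (see below).

\begin{Th}\label{main3}
Assume Conjecture \ref{vojta}. Let $a$ be an integer sequence such that $\bu_n=(a_n,\ldots,a_{n+r-1})$ solves a non-degenerate companion system over $\mathbb Q$, with $r\ge2$. Suppose that the coordinates of $\bu$ satisfy no nontrivial homogeneous relation over $\mathbb Q(z)$. Put $a_n^*=a_n/\gcd(a_n,\ldots,a_{n+r-1})$. Then for every $\epsilon>0$ we have $a_n\neq0$ and
$$\log|a_n^*|\le\log\rad(a_n^*)+\epsilon\,(n+h(\bu_n))$$
for all but $O(N^{1-\delta})$ indices $n\le N$, for some $\delta>0$. If the system is non-oscillating, there are $O((\log N)^2)$ exceptions.
\end{Th}

These results fall short of Theorem \ref{known} in one respect: we do not prove that the exceptional sets are finite. The method compares indices that are close to one another, and it cannot exclude a very sparse infinite set.

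\subsection{Background}
The subject begins with the following theorem.

\begin{Th}[Bugeaud, Corvaja, Zannier \cite{BCZ}]
If $a,b\ge2$ are multiplicatively independent integers, then $\log\gcd(a^n-1,b^n-1)=o(n)$.
\end{Th}

Corvaja and Zannier \cite{CZ} passed to coprime polynomials in two $S$-units, and Levin \cite{Le} to any number of $S$-units. Grieve and Wang \cite{GW} allowed moving coefficients, and Xiao \cite{Xi} allowed almost units. Quantitative and multi-index versions appear in \cite{No,NR}. For the particular pair $a^n-1$, $b^n-1$, a power saving for almost all $n$ can be extracted from the pigeonhole argument of Matthews \cite{Mt}.

Silverman \cite{Si} recognized such bounds as cases of Vojta's conjecture for blowups, and Levin \cite{Le2} has now proved the case of abelian surfaces. In December 2026, proofs of Vojta's conjecture in general were announced by Alp\"oge and a collaborator and by OpenAI \cite{Op}; see \cite[Section 1]{Le2}. The G.C.D. bounds of size $o(h)$ in this literature come from the geometry of the ambient variety. Example \ref{apery} shows that holonomic sequences need a different source, and we know of no earlier G.C.D. theorem for them in general.

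Our source is the shift. Over a short interval, all the vectors $\bu_n$ are images of a single vector $\bu_m$ under matrices of small height. So $M$ exceptional indices make one point close to $M$ subvarieties of codimension two. These lie on a hypersurface of degree $O(\sqrt M)$, and the product formula saves a factor $\sqrt M$, provided that the hypersurface misses the point. We show that one can arrange this whenever the $M$ indices avoid the zero set of one fixed polynomial. The G.C.D. problem is thereby reduced to counting zeros of holonomic sequences.

Several ingredients have earlier forms. Counting conditions in codimension two underlies \cite{CZ,Le}. Garcia-Fritz and Pasten \cite{GP} and Barrios \cite{Ba} bound G.C.D.s by counting sections alone. The closest work in method is that of Matsuzawa \cite{Ma}, who applies such a count to one iterated preimage of a subvariety; that argument needs heights to grow exponentially along the orbit, which never happens here. Elimination between nearby terms is used by Luca and Shparlinski \cite{LS}. Lemma \ref{zeros} is a quantitative form of the density-zero theorems of B\'ezivin \cite{Be} and Methfessel \cite{Me}, by an induction like that of \cite{BGT}; see \cite{BBY} for the finiteness question. Lemma \ref{rolle} is a discrete version of an argument of P\'olya \cite{Po}. Applying a Diophantine conjecture to many fibres at once, as in Section 5, is in the spirit of \cite{CHM}.

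Section 3 contains the main inequality and the proof of Theorem \ref{main1}. Theorem \ref{main2} and Corollary \ref{cor} are proved in Section 4, and Theorem \ref{main3} in Section 5.

\section{Preliminaries}

\subsection{Absolute values and heights}
The absolute values $|\cdot|_v$, $v\in M_k$, are normalized as in \cite{Xi}, so that the product formula holds and heights are absolute. For a finite family $\boldsymbol\alpha=(\alpha_1,\ldots,\alpha_m)$ in $k$ we put
$$\lambda_v(\boldsymbol\alpha)=\log\max\{1,|\alpha_1|_v,\ldots,|\alpha_m|_v\},\qquad h(\boldsymbol\alpha)=\sum_v\lambda_v(\boldsymbol\alpha).$$
This applies to the entries of a matrix and to the coefficients of a polynomial. The projective height is $h(\alpha_1:\cdots:\alpha_m)=\sum_v\log\max_i|\alpha_i|_v$.

\begin{Lemma}\label{cramer}
Let $\mathsf M$ be a matrix over $k$ with $q$ columns, and put $T=q(h(\mathsf M)+\log q)$. The kernel of $\mathsf M$ has a basis of vectors of height at most $T$. If one column is a linear combination of the others, the family of coefficients can be chosen of height at most $T$.
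\end{Lemma}

\begin{proof}
By Cramer's rule, the nonzero entries of each such vector can be taken to be, up to sign, minors of $\mathsf M$ divided by one fixed minor. The family of all minors has projective height at most $qh(\mathsf M)+\log q!$.
\end{proof}

\subsection{Generalized greatest common divisors}\label{pregcd}
For $\alpha_1,\ldots,\alpha_m\in k$, not all zero, put
$$\log\gcd(\alpha_1,\ldots,\alpha_m)=-\sum_v\log^-\max_i|\alpha_i|_v,\qquad\log^-x=\min\{0,\log x\}.$$
For rational integers this is the logarithm of the usual G.C.D. Given sequences $a,b$ and $s\ge1$, define
$$\Delta(n)=h(a_n:b_n:\cdots:a_{n+s}:b_{n+s})-h(a_n:b_n),$$
with $\Delta(n)=+\infty$ if $a_n=b_n=0$. Since $\log^-y-\log^-x\le\log y-\log x$ for $0<x\le y$,
\begin{equation}\label{delta}
\log\gcd(a_n,b_n)\le\log\gcd(a_n,b_n,\ldots,a_{n+s},b_{n+s})+\Delta(n).
\end{equation}
It is $\Delta(n)$ that we shall bound.

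\subsection{Holonomic sequences}
Fix a non-degenerate system \eqref{system} and a solution $\bu$. The ring $\mathcal R$ is stable under the shift. Choose $n_0\ge2$ such that $B(n)$ is defined and invertible for all integers $n\ge n_0$. Let $\Phi(n)\in\mathrm{GL}_r(k)$ satisfy $\Phi(n+1)=B(n)\Phi(n)$ for $n\ge n_0$. We write $\bu_n=\Phi(n)\bu_*$ with $\bu_*\in k^r$, and $B_j(z)=B(z+j-1)\cdots B(z)$. Since $h(B(n)^{\pm1})\ll\log n$,
\begin{equation}\label{shift}
h\big(\Phi(n)\Phi(m)^{-1}\big)\ll(|n-m|+1)\log\max\{m,n\},\qquad h(\bu_n)\ll n\log n.
\end{equation}

Put $y_n=(n,\Phi(n))\in\mathbb A^{1+r^2}(k)$. The Zariski closures of the sets $\{y_n:n\ge m\}$ decrease with $m$. After increasing $n_0$, they all equal one closed set $\mathcal G$ for $m\ge n_0$. Thus a polynomial that vanishes at $y_n$ for all large $n$ vanishes for all $n\ge n_0$, and $k[\mathcal G]$ embeds in the domain $\mathcal R$. As $\mathcal G$ has a dense set of $k$-points, it is geometrically irreducible. So is each power $\mathcal G^M$, and the tuples $(y_{n_1},\ldots,y_{n_M})$ are dense in $\mathcal G^M$.

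From now on all indices are at least $n_0$, and an \emph{interval} is a set of consecutive indices. Let $Z(D,I)$ be the largest number of zeros in $I$ of a sequence $P(y_n)$, where $P$ is a polynomial over $k$ of degree at most $D$ that does not vanish identically on $\mathcal G$.

\begin{Lemma}\label{select}
Let $\Theta$ be a polynomial over $k$ of degree at most $D$ that does not vanish identically on $\mathcal G^M$. If $\mathcal E\subset I$ has more than $Z(D,I)$ elements, then $\Theta(y_{n_1},\ldots,y_{n_M})\ne0$ for some $n_1,\ldots,n_M\in\mathcal E$.
\end{Lemma}

\begin{proof}
Start with any tuple of indices at which $\Theta\neq0$. If all entries but one are fixed, at most $Z(D,I)$ values in $I$ of the remaining entry make $\Theta$ vanish. So the entries can be moved into $\mathcal E$ one at a time.
\end{proof}

\begin{Lemma}\label{zeros}
There are constants $C_*\ge1$ and $0<c\le1$ such that $Z(D,I)\le C_*D^{C_*}\Lambda^{1-c}$ for all $D,\Lambda\ge1$ and every interval $I$ with at most $\Lambda$ elements.
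\end{Lemma}

\begin{proof}
First, every infinite arithmetic progression of indices gives a dense subset of $\mathcal G$. Indeed, if $w\in k[\mathcal G]$ vanishes along a progression of difference $j$, then the product of $j$ consecutive shifts of $w$ is zero in $\mathcal R$, so $w=0$.

For a closed set $V$ over $\bar k$, let $\deg V$ be the sum of the degrees of its components. We use two facts from \cite{He}: $\deg(V\cap V')\le\deg V\deg V'$, and an irreducible $V$ is cut out by polynomials of degree at most $\deg V$. We show by induction on $e$ that there are $C_e\ge1$ and $0<c_e\le1$ with
\begin{equation}\label{ind}
\#\{n\in I:y_n\in V\}\le C_e(\deg V)^{C_e}\Lambda^{1-c_e}
\end{equation}
for every closed $V\subsetneq\mathcal G$ of dimension at most $e$. The lemma is the case $V=\mathcal G\cap\{P=0\}$.

For $e=0$ take $C_0=c_0=1$. For $e\ge1$ we may assume that $V$ is irreducible and contains some $y_n$. Let $j\ge1$. Since progressions are dense, there is $m$ with $y_m\in V$ and $y_{m+j}\notin V$. Choose $Q$ of degree at most $\deg V$ vanishing on $V$ but not at $y_{m+j}$. With $p(z)$ the least common denominator of the entries of $B$, put
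$$Q_j(z,X)=\big(p(z)\cdots p(z+j-1)\big)^{\deg V}\,Q(z+j,B_j(z)X).$$
This is a polynomial of degree $O(j\deg V)$ with $Q_j(y_m)\ne0$. Hence $V_j=V\cap\{Q_j=0\}$ has dimension at most $e-1$ and degree $O(j(\deg V)^2)$. It contains every $y_n$ for which $y_n,y_{n+j}\in V$.

Let $J\ge1$. Among the indices counted in \eqref{ind}, all but $\Lambda/J+1$ are followed by another within distance $J$. Applying the induction hypothesis to $V_1,\ldots,V_J$ bounds their number by
$$\Lambda/J+1+O\big(J^{C_{e-1}+1}(\deg V)^{2C_{e-1}}\Lambda^{1-c_{e-1}}\big).$$
Take $c_e=c_{e-1}/(C_{e-1}+2)$ and $J=\lceil\Lambda^{c_e}\rceil$.
\end{proof}

\section{Diophantine Approximation}

In this section $a,b\in K[\bu]$ are coprime and $s\ge1$. Constants depend only on the system, $\bu$, $a$, $b$ and $s$. The following inequality contains both G.C.D. theorems.

\begin{Th}\label{key}
There is a constant $C\ge2$ with the following property. Let $L,N\ge C$ and $\Lambda\ge1$ be integers, and let $I\subset[N,2N]$ be an interval with at most $\Lambda$ elements. Then
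\begin{equation}\label{keyineq}
\Delta(n)\le\frac CL\,h(\bu_n)+L^C\Lambda\log N
\end{equation}
for all $n\in I$, with at most $Z(L^C,I)$ exceptions.
\end{Th}

Let $x=(x_1,\ldots,x_r)$. Multiplying $a$ and $b$ by a common nonzero polynomial in $n$ changes $\Delta(n)$ by $O(\log n)$ for large $n$. So we may assume that
$$a_n=f(n,\bu_n),\qquad b_n=g(n,\bu_n),\qquad f,g\in k[z,x].$$
Let $\mathfrak I$ be the kernel of $K[x]\to K[\bu]$, and let $\mathfrak J=\mathfrak I+(f,g)$. A subscript $L$ denotes the elements of degree at most $L$ in $x$.

Let $d=\dim K[\bu]$. By coprimality, $K[x]/\mathfrak J$ is zero or has dimension at most $d-2$. The theory of affine Hilbert functions \cite[Chapter 9, \S3]{CLO} gives $\codim\mathfrak I_L\gg L^d$ and $\codim\mathfrak J_L\ll L^{d-2}$, codimensions being taken in $K[x]_L$. So there is a constant $0<c'\le1$ such that, for all $L\ge1$,
\begin{equation}\label{count}
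M=\lfloor c'L^2\rfloor\qquad\text{satisfies}\qquad M\codim\mathfrak J_L<\codim\mathfrak I_L.
\end{equation}

Fix a Gr\"obner basis $(G_l)$ of $\mathfrak J$ for a monomial order refining the degree. After multiplying by polynomials in $z$, we may assume that
\begin{equation}\label{groebner}
G_l\equiv U_lf+V_lg\pmod{\mathfrak I},\qquad G_l,U_l,V_l\in k[z,x].
\end{equation}
The space $\mathfrak J_L$ is spanned over $K$ by the products of some $G_l$ with a monomial in $x$ that have degree at most $L$ in $x$. Call these products $H_\nu$.

Call a tuple of indices $(n_1,\ldots,n_M)$ \emph{separating} if there are $F\in k[x]_L$ and $\xi_{i\nu}\in k$ such that $F(\bu_*)\ne0$ and
\begin{equation}\label{linsys}
F(x)=\sum_\nu\xi_{i\nu}H_\nu(n_i,\Phi(n_i)x),\qquad i=1,\ldots,M.
\end{equation}
The next lemma supplies the non-vanishing needed for the product formula.

\begin{Lemma}\label{separate}
For large $L$ there is a polynomial $\Theta_0$ over $k$ of degree $L^{O(1)}$, not identically zero on $\mathcal G^M$, such that every tuple with $\Theta_0(y_{n_1},\ldots,y_{n_M})\ne0$ is separating.
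\end{Lemma}

\begin{proof}
Regard \eqref{linsys} as a homogeneous linear system in the $\xi_{i\nu}$ and the coefficients of $F$. Its matrix $\mathsf M$ has $L^{O(1)}$ rows and columns, and its entries are polynomials of degree $O(L)$ in $y_{n_1},\ldots,y_{n_M}$. Let $\mathsf M^+$ be obtained by adding the row of the functional $F\mapsto F(\bu_*)$. A tuple is separating exactly when $\operatorname{rank}\mathsf M^+>\operatorname{rank}\mathsf M$.

Let $\rho$ be the largest rank of $\mathsf M$ over all tuples of indices. It suffices to find one separating tuple at which $\mathsf M$ has rank $\rho$. For then some minor $\Theta_0$ of $\mathsf M^+$ of size $\rho+1$ is nonzero there, and this minor has the required properties.

Choose a tuple $(n_0+j_1,\ldots,n_0+j_M)$ at which a minor $\Theta'$ of $\mathsf M$ of size $\rho$ is nonzero. We look among its translates. Since $y_{m+j}=(m+j,B_j(m)\Phi(m))$, the sequence
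$$w_m=\Theta'(y_{m+j_1},\ldots,y_{m+j_M})$$
is a polynomial in $y_m$ divided by a polynomial in $m$ that vanishes at no index. As $w_{n_0}\ne0$, it is a nonzero element of $\mathcal R$.

The ring automorphism $(\sigma P)(z,x)=P(z+1,B(z)x)$ of $K[x]$ preserves $K$, the degree in $x$, and $\mathfrak I$. So each $\sigma^j\mathfrak J_L$ is a $K$-subspace of $K[x]_L$ with the same codimension as $\mathfrak J_L$. By \eqref{count}, there is
$$P\in\bigcap_{i=1}^M\sigma^{j_i}\mathfrak J_L,\qquad P\notin\mathfrak I.$$
For each $i$, the polynomial $P$ is a $K$-linear combination of the $H_\nu(z+j_i,B_{j_i}(z)x)$.

Since $\mathcal R$ is a domain, $w_mP(m,\bu_m)\ne0$ for infinitely many $m$. Take such an $m$ that is not a pole of any coefficient in these combinations, and put $F(x)=P(m,\Phi(m)x)$. Then $F$ solves \eqref{linsys} for the tuple $(m+j_1,\ldots,m+j_M)$, and $F(\bu_*)=P(m,\bu_m)\ne0$. At this tuple $\mathsf M$ has rank $\rho$, because $w_m\ne0$.
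\end{proof}

We also need to prevent one place from contributing to many indices. Let $E\subset k[x]$ be the $k$-span of all the polynomials $f(n,\Phi(n)x)$ and $g(n,\Phi(n)x)$, $n\ge n_0$. Its dimension $\tau$ is finite, positive and independent of $L$. We take $L$ so large that $M\ge\tau$. Call $(n_1,\ldots,n_M)$ \emph{good} if it is separating and, for every $S\subset\{1,\ldots,M\}$ with $\tau$ elements, the polynomials $f(n_l,\Phi(n_l)x)$, $g(n_l,\Phi(n_l)x)$ with $l\in S$ span $E$.

\begin{Lemma}\label{good}
There is $D=L^{O(1)}$ such that every subset of $I$ with more than $Z(D,I)$ elements contains the entries of a good tuple.
\end{Lemma}

\begin{proof}
There are $\tau$ indices whose $2\tau$ polynomials span $E$. Some $\tau\times\tau$ minor of their coefficient matrix is nonzero. This minor is a fixed polynomial $\theta$ on $\mathcal G^\tau$, and any $\tau$ indices at which $\theta\ne0$ also span $E$. Multiply $\Theta_0$ by the $\binom M\tau$ copies of $\theta$ attached to the sets $S$. The product has degree $L^{O(1)}$, and it is not identically zero because $\mathcal G^M$ is irreducible. Now apply Lemma \ref{select}.
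\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By Lemma \ref{good}, it suffices to show that every good tuple $(n_1,\ldots,n_M)\in I^M$ has an entry satisfying \eqref{keyineq}, when $C$ is large.

Call a family in $k$ \emph{small} if its height is at most $L^{O(1)}\Lambda\log N$. A union of $L^{O(1)}$ small families is small. Below, $(e_v)$ denotes a family of nonnegative numbers with
$$\sum_ve_v\le L^{O(1)}\Lambda\log N,$$
which we enlarge a bounded number of times. Let $m=\min I$ and $\Psi_n=\Phi(n)\Phi(m)^{-1}$, so that $\bu_n=\Psi_n\bu_m$. By \eqref{shift}, the matrices $\Psi_{n_i+j}$ with $1\le i\le M$ and $0\le j\le s$ form a small family. Put
$$\phi_{i,v}=\max\{|a_{n_i}|_v,|b_{n_i}|_v\},\qquad\psi_v=\max_{1\le i\le M,\ 0\le j\le s}\max\{|a_{n_i+j}|_v,|b_{n_i+j}|_v\}.$$

\emph{The largest contribution of each place.} Replace $x$ by $\Phi(m)^{-1}x$ in \eqref{linsys}. Since the tuple is separating, the system
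$$F(x)=\sum_\nu\xi_{i\nu}H_\nu(n_i,\Psi_{n_i}x),\qquad i=1,\ldots,M,$$
has a solution with $F(\bu_m)\ne0$. Its matrix is small and has $L^{O(1)}$ columns. By Lemma \ref{cramer} the solution space has a basis of small vectors, and one of them has $F(\bu_m)\ne0$. Fix this solution. By \eqref{groebner},
$$F(\bu_m)=a_{n_i}P_i(\bu_m)+b_{n_i}Q_i(\bu_m),\qquad i=1,\ldots,M,$$
where $P_i,Q_i\in k[x]$ have small coefficients and degree at most $L+O(1)\le2L$. In particular $\phi_{i,v}\ne0$, and
$$\log|F(\bu_m)|_v\le\log\min_i\phi_{i,v}+2L\lambda_v(\bu_m)+e_v.$$
Also $\log\psi_v\le L\lambda_v(\bu_m)+e_v$, because $f$ and $g$ have degree at most $L$. Add these inequalities and sum over $v$. The product formula for $F(\bu_m)$ gives
\begin{equation}\label{global}
\sum_v\log\frac{\psi_v}{\min_i\phi_{i,v}}\le3L\,h(\bu_m)+2\sum_ve_v.
\end{equation}

\emph{Each place contributes to few indices.} Let $S\subset\{1,\ldots,M\}$ have $\tau$ elements. Since the tuple is good, each of the polynomials
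$$f(n_i+j,\Psi_{n_i+j}x),\qquad g(n_i+j,\Psi_{n_i+j}x)$$
is a $k$-linear combination of the $f(n_l,\Psi_{n_l}x)$ and $g(n_l,\Psi_{n_l}x)$ with $l\in S$. By Lemma \ref{cramer} the coefficients can be chosen small. There are only $L^{O(1)}$ choices of $(S,i,j)$. Evaluating at $\bu_m$, we obtain
$$\log\psi_v\le\log\max_{l\in S}\phi_{l,v}+e_v\qquad\text{for all $S$ and all $v$}.$$
Thus, for each $v$, fewer than $\tau$ values of $i$ satisfy $\log(\psi_v/\phi_{i,v})>e_v$.

\emph{Conclusion.} Combining this with \eqref{global},
\begin{align*}
\sum_{i=1}^M\Delta(n_i)\le\sum_v\sum_{i=1}^M\log\frac{\psi_v}{\phi_{i,v}}
&\le\sum_v\Big(Me_v+\tau\log\frac{\psi_v}{\min_i\phi_{i,v}}\Big)\\
&\le3\tau L\,h(\bu_m)+(M+2\tau)\sum_ve_v.
\end{align*}
Now $M\gg L^2$, and $h(\bu_m)\le h(\bu_{n_i})+O(\Lambda\log N)$ for every $i$, by \eqref{shift}. So an entry with the least value of $\Delta$ satisfies \eqref{keyineq}.
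\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
With $C$ from Theorem \ref{key} and $C_*,c$ from Lemma \ref{zeros}, put
$$\kappa=\frac{c}{2C_*(C+1)},\qquad\Lambda=\lfloor N^{\eta/2}\rfloor,\qquad L=\lfloor\Lambda^\kappa\rfloor.$$
For large $N$ we have $L\ge C$ and $L^{C+1}\Lambda\le N$. By \eqref{shift}, the right side of \eqref{keyineq} is
$$\ll\frac{N\log N}L\ll N^{1-\eta\kappa/2}\log N.$$
Cover $[N,N+N^\eta]$ by $O(N^\eta/\Lambda)$ subintervals with at most $\Lambda$ elements. Each contains at most $C_*L^{CC_*}\Lambda^{1-c}\ll\Lambda^{1-c/2}$ exceptions, so there are $O(N^{\eta(1-c/4)})$ in all. By \eqref{delta}, the second assertion holds with $\delta=\kappa/3$. The first follows from the case $\eta=1$ by summing over dyadic intervals.
\end{proof}

\section{Non-oscillating Recurrences}

In the absence of oscillation, the number of zeros is bounded uniformly in the coefficients.

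\begin{Lemma}\label{rolle}
If the system is non-oscillating, then for each $D$ the number $Z(D,I)$ is bounded independently of $I$.
\end{Lemma}

\begin{proof}
The fraction field $\mathcal H$ of $\mathcal R$ consists of sequences and is stable under the shift. Each nonzero element of $\mathcal H$ has a fixed strict sign for large $n$. Let $w_1,\ldots,w_m\in\mathcal H$ be linearly independent over $k$. We claim that there is $N_0$ such that no nontrivial $k$-linear combination $w$ of them admits indices
$$N_0\le t_0<\cdots<t_m\qquad\text{with}\qquad(-1)^iw(t_i)\ge0\ \text{ for all }i.$$
In particular $w$ has at most $m$ zeros from $N_0$ on. The lemma follows by taking a basis of the sequences $P(y_n)$ with $\deg P\le D$.

We may assume that $w_1(n)>0$ for $n\ge N_0$. This proves the claim for multiples of $w_1$, and so for $m=1$. In general put
$$w'(n)=\frac{w(n)}{w_1(n)}-\frac{w(n+1)}{w_1(n+1)}.$$
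Then $w_1'=0$, and $w_2',\ldots,w_m'$ are linearly independent in $\mathcal H$. Suppose that $w\notin kw_1$ admits $t_0,\ldots,t_m$ as above. The sum of $(-1)^iw'(n)$ over $t_i\le n<t_{i+1}$ is nonnegative, so $(-1)^iw'(t_i')\ge0$ for some $t_i\le t_i'<t_{i+1}$. For large $N_0$, the indices $t_0',\ldots,t_{m-1}'$ contradict the claim for $w_2',\ldots,w_m'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix an integer $L\ge\max\{C,C/\epsilon\}$, and put $\Lambda=\lfloor\epsilon N/(L^C\log N)\rfloor$. The right side of \eqref{keyineq} is then at most $\epsilon(n+h(\bu_n))$. For large $N$, cover $[N,2N]$ by $O(\log N)$ subintervals with at most $\Lambda$ elements. By Theorem \ref{key} and Lemma \ref{rolle}, each contains $O(1)$ exceptions. Now use \eqref{delta} and sum over dyadic intervals.
\end{proof}

To recognize non-oscillating systems we use a classical theorem of Birkhoff \cite{Bi}. A positive recurrence with characteristic roots $\alpha_1,\ldots,\alpha_r$ has a basis of real solutions with asymptotic expansions
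\begin{equation}\label{birkhoff}
\alpha_i^nn^{\beta_i}\big(1+c_{i1}n^{-1}+c_{i2}n^{-2}+\cdots\big),\qquad\beta_i,c_{ij}\in\mathbb R.
\end{equation}
A polynomial in these solutions could have an expansion that cancels to all orders, so a further argument is needed.

\begin{Lemma}\label{asym}
Let $k\subset\mathbb R$, and let $B$ be a direct sum of companion matrices of positive recurrences over $k$. Every nonzero $w\in\mathcal R$ satisfies $w_n\sim\omega\mu^nn^\beta$, where $\omega\ne0$ and $\beta$ are real and $\mu$ is a product of characteristic roots. In particular the system is non-oscillating.
\end{Lemma}

\begin{proof}
Let $\mathcal F$ be the $\mathbb R(z)$-algebra of finite sums of formal expansions $\mu^nn^\beta\varphi(1/n)$, where $\mu$ lies in the group generated by the roots, $\beta\in\mathbb R$, and $\varphi$ is a real formal power series. The shift acts on $\mathcal F$.

Consider systems over $\mathbb R(z)$ that have a fundamental matrix with the following two properties. Its entries have expansions $\mu^nn^\beta\varphi(1/n)$, where $\mu$ is a product of roots and $\mu,\beta$ depend only on the column. The matrix of these expansions is invertible over $\mathcal F$. Our companion systems are of this kind, by \eqref{birkhoff} and the Vandermonde determinant. So is the trivial system of rank one, and the class is closed under direct sums and tensor products. Hence $w_n=\ell(n)\mathbf v_n$, where $\mathbf v$ solves such a system and $\ell$ is a row vector over $\mathbb R(z)$.

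Define row vectors $\ell_j$ over $\mathbb R(z)$ by requiring $\ell(n+j)\mathbf v_{n+j}=\ell_j(n)\mathbf v_n$ for all solutions $\mathbf v$. Let $m$ be least such that $\ell_m$ depends linearly on $\ell_0,\ldots,\ell_{m-1}$. All the sequences $\ell\mathbf v$ satisfy one recurrence of order $m$, so they form a real vector space $V$ of dimension at most $m$.

Let $w_\iota\in V$ come from the columns of the fundamental matrix, and let $\hat w_\iota\in\mathcal F$ be their expansions. The matrix $(\hat w_\iota(n+j))_{0\le j<m,\,\iota}$ is the product of the matrix with rows $\ell_0,\ldots,\ell_{m-1}$ and an invertible matrix. It therefore has a right inverse, and so a nonzero $m\times m$ minor. Thus $m$ of the $\hat w_\iota$ are linearly independent over $\mathbb R$.

Take a nontrivial real combination of the corresponding $w_\iota$, and collect the terms with the largest $\mu$. Their combined expansion is nonzero, and the whole combination is asymptotic to its leading term. In particular these $m$ sequences are linearly independent. So they form a basis of $V$, and $w$ is such a combination.
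\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $q(n)t_{n+1}=p(n)t_n$ with $p,q\in\mathbb Z[z]$. This is a positive recurrence with root $\gamma$. By Lemma \ref{asym}, the vector $\bu_n=(a_n,\ldots,a_{n+r-1},t_n)$ solves a non-oscillating system, and $h(\bu_n)=O(n)$.

Let $R_0$ be the $K$-algebra generated by the first $r$ coordinates. If $w_i\in R_0$ is nonzero, Lemma \ref{asym} shows that $w_it^i$ has exponential growth rate $\mu_i\gamma^i$, where $\mu_i$ is a product of roots of the recurrence for $a$. By hypothesis these rates are distinct for distinct $i$. So $t$ is transcendental over $R_0$. A prime of $R_0[t]$ containing $a$ and $t-1$ therefore properly contains the nonzero prime $(t-1)$, and $a,t-1$ are coprime.

Finally, $\gcd(t_n-1,t_{n+1}-1)$ divides $p(n)-q(n)$, and $p\ne q$. Apply Theorem \ref{main2} with $s=1$.
\end{proof}

\section{Vojta's Conjecture and Radicals}

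We need the following case of \cite[Conjecture 2.3]{Vo}. Here $N^{(1)}(\mathcal D,P)$ is the sum of $\log p$ over the primes $p$ at which $P$ meets $\mathcal D$ on a fixed model.

\begin{Conj}[Vojta]\label{vojta}
Let $X$ be a smooth projective variety over $\mathbb Q$, $\mathcal D$ a normal crossings divisor, $\mathcal A$ a big divisor, and $\epsilon>0$. There is a proper closed subset $Y\subset X$ such that, for all $P\in X(\mathbb Q)\setminus Y$,
$$h_{K_X+\mathcal D}(P)\le N^{(1)}(\mathcal D,P)+\epsilon h_{\mathcal A}(P)+O(1).$$
\end{Conj}

\begin{proof}[Proof of Theorem \ref{main3}]
We may assume $\epsilon<1$. Fix an integer $M\ge(r+1)/\epsilon$; constants may now depend on $M$. For a tuple of indices $\mathbf m=(m_0,\ldots,m_M)$, let $\ell_i$ be the first row of $\Phi(m_i)\Phi(m_0)^{-1}$, so that $a_{m_i}=\ell_i(\bu_{m_0})$. Let $T\subset(\check{\mathbb P}^{r-1})^M$ be the Zariski closure of the points $\ell(\mathbf m)=([\ell_1],\ldots,[\ell_M])$. It is geometrically irreducible, being dominated by $\mathcal G^{M+1}$.

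The points $P(\mathbf m)=([\bu_{m_0}],\ell(\mathbf m))$ are dense in $\mathbb P^{r-1}\times T$. Indeed, let $G(x,\ell)$ be a multihomogeneous polynomial over $\mathbb Q$ that is not identically zero on this product. Then $G(\,\cdot\,,\ell(\mathbf m))\ne0$ for some $\mathbf m$. Adding $j$ to every entry of $\mathbf m$ makes the $\ell_i$ rational functions of $j$, regular at $j=0$. So $G$ becomes a nonzero form in $x$ over $\mathbb Q(j)$, and by hypothesis it is nonzero at $\bu_{m_0+j}$ for some $j\ge0$.

The first rows of $\Phi(n_0),\ldots,\Phi(n_0+r-1)$ are the rows of $\Phi(n_0)$. Hence any given $r$ of the $\ell_i$ are linearly independent at some point of $T$. Choose a dense open set $T^\circ\subset T$, the complement of a hypersurface section, such that $T^\circ$ is smooth, the $M$ hyperplanes are in general position over it, and the canonical bundle and the $M$ tautological bundles are trivial on it. By resolution of singularities there is a smooth projective $X$ with a morphism to $\mathbb P^{r-1}\times T$, an isomorphism over $T^\circ$, such that the closure $\mathcal D$ of the divisor $\prod_i\ell_i(x)=0$ of $\mathbb P^{r-1}\times T^\circ$ has normal crossings.

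Let $H$ be the pullback of the hyperplane class of $\mathbb P^{r-1}$. Then $K_X+\mathcal D-(M-r)H$ is linearly equivalent to a divisor supported over $T\setminus T^\circ$. So, at points $(x,\ell)$ over $T^\circ$ and with projective heights,
$$h_{K_X+\mathcal D}\ge(M-r)h(x)-O(h(\ell)+1).$$
Apply Conjecture \ref{vojta} with $\epsilon=1$ and with $\mathcal A$ the pullback of $\mathcal O(1,\ldots,1)$. Write $\tilde x,\tilde\ell_i$ for primitive integer representatives. Outside a proper closed subset $Y$ of $\mathbb P^{r-1}\times T$, defined over $\mathbb Q$, the integers $\tilde\ell_i(\tilde x)$ are nonzero and
\begin{equation}\label{radsum}
\sum_{i=1}^M\log\rad\tilde\ell_i(\tilde x)\ge(M-r-1)h(x)-O(h(\ell)+1).
\end{equation}

Let $I\subset[N,2N]$ be an interval with at most $\Lambda$ elements. Let $\mathbf m\in I^{M+1}$ and suppose that $(x,\ell)=P(\mathbf m)\notin Y$. By \eqref{shift}, the point $\ell$ and the ratios $\gcd(\bu_{m_i})/\gcd(\bu_{m_0})$ have height $O(\Lambda\log N)$, and hence so do the ratios $\tilde\ell_i(\tilde x)/a^*_{m_i}$. For the same reason $\log|a^*_{m_i}|\le h(x)+O(\Lambda\log N)$. Now \eqref{radsum} gives
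$$\sum_{i=1}^M\big(\log|a^*_{m_i}|-\log\rad(a^*_{m_i})\big)\le(r+1)h(x)+O(\Lambda\log N).$$
Also $h(x)\le h(\bu_{m_i})+O(\Lambda\log N)$ for each $i$. Take $\Lambda=\lfloor\epsilon'N/\log N\rfloor$ with $\epsilon'>0$ small. Then some $m_i$ satisfies the inequality of the theorem.

Choose $G$ vanishing on $Y$ but not on all of $\mathbb P^{r-1}\times T$. On replacing $\Phi(m_0)^{-1}$ by the adjugate matrix, $G(P(\mathbf m))$ becomes a fixed polynomial in $y_{m_0},\ldots,y_{m_M}$, of degree $D$ say. By the density shown above, it is not identically zero on $\mathcal G^{M+1}$. By Lemma \ref{select}, the interval $I$ contains at most $Z(D,I)$ exceptions. Since $O(\log N)$ such intervals cover $[N,2N]$, Lemmas \ref{zeros} and \ref{rolle} give the two bounds.
\end{proof}

\begin{Rem}
Theorem \ref{main3} applies to the Ap\'ery numbers. If $A_{n+1}/A_n$ were algebraic over $\mathbb Q(z)$, it would lie in $\mathbb Q(z)$ by Hilbert's irreducibility theorem, whereas its limit $17+12\sqrt2$ is irrational. Running the recurrence backwards shows that no prime $p>n$ divides both $A_n$ and $A_{n+1}$. So, under Conjecture \ref{vojta},
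$$\prod_{p>n,\ p\mid A_n}p^{\operatorname{ord}_p(A_n)-1}\le e^{\epsilon n}$$
for all but $O((\log N)^2)$ indices $n\le N$.
\end{Rem}

\end{document}
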